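# A short proof of concentration for random-order contention resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczyk, Arndt, Moseley, Pruhs and Zlatin proved a dimension-free lower-tail bound for the output $S$ of the Adamczyk–Włodarczyk contention resolution scheme on $k$ matroids. We give a one-page proof through the inequality

$$\mathbb E\prod_{i\in S}(1-w_i)\le\prod_{i\in U}(1+w_i)^{-x_i/(k+1)}\qquad(w\in[0,1]^U).$$

This inequality follows from a degree count and one use of AM–GM inside an induction. The tail bound then follows as it does for independent random variables, in a stronger second-moment form. A similar induction proves the submodular version.

## 1. Results

Let $M_1,\dots,M_k$ be matroids on a finite set $U$, and let $x$ lie in all their independence polytopes. Let $R$ contain each $i\in U$ independently with probability $x_i$. Let $S\subseteq R$ be the output of the random-order scheme of Adamczyk and Włodarczyk [2], called AW and recalled in Section 2. Throughout,

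$$K=k+1,\qquad a(S)=\sum_{i\in S}a_i .$$

### Known results

Adamczyk and Włodarczyk [2] proved that $\Pr[i\in S]\ge x_i/K$. The following is the main theorem of Adamczyk, Arndt, Moseley, Pruhs and Zlatin [1].

**Theorem 1** ([1, Theorem 1]). *Let $a\in[0,1]^U$ and $Q=\sum_i a_ix_i$. For every $\delta\in(0,1)$,*

$$\Pr\Big[a(S)\le(1-\delta)\frac QK\Big]\le\exp\Big(-\frac{\delta^2Q}{4K}\Big).$$

They also proved a submodular version.

**Theorem 2** ([1, Theorem 2]). *Let $f$ be monotone and submodular, with $f(\varnothing)=0$ and $B=\max_i f(\{i\})>0$. Let $F(x)=\mathbb E f(R)$. For every $\delta\in(0,1)$,*

$$\Pr\Big[f(S)\le(1-\delta)\frac{F(x)}K\Big]\le\exp\Big(-\frac{\delta^2F(x)}{4KB}\Big).$$

The simplest previous proof we know is the one in the current version of [1], which replaced the authors' earlier argument using Freedman's inequality. It develops a general concentration theorem for gain–loss processes. It then verifies the hypotheses for a residual value defined through products over the $k$ matroids.

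### What is new

We deduce Theorem 1 from a stronger statement that is easier to prove.

**Theorem 3 (product inequality).** *For every $w\in[0,1]^U$,*

$$\mathbb E\prod_{i\in S}(1-w_i)\le\prod_{i\in U}(1+w_i)^{-x_i/K}.$$

Chernoff's method uses independence only to factor an expectation of this kind. Theorem 3 supplies such a factorization and gives the following bound, which needs no upper limit on the coefficients.

**Corollary 4.** *Let $a\in\mathbb R_{\ge0}^U$, and put $\mu=\frac1K\sum_i a_ix_i$ and $\nu=\frac1K\sum_i a_i^2x_i$. If $\nu>0$, then for every $t>0$,*

$$\Pr[a(S)\le\mu-t]\le\exp\Big(-\frac{t^2}{4\nu}\Big).$$

Section 3 contains the whole proof of Theorem 3, Corollary 4 and Theorem 1. It uses only the definition of the scheme, and no lemma from the analyses in [1] or [2].

The later sections are supplements. Section 4 proves Theorem 2. Section 5 improves the denominator $4k+4$ in Theorem 1 to $4k+2$, which [1] obtains for $k=1$. Section 6 compares the proofs and credits the shared ideas.

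## 2. The scheme

For each matroid, AW writes $x$ as a convex combination $\sum_b\beta_b\mathbf 1_{B_b}$ of independent sets. We use different *labels* $b$ for different matroids, so the weights $\beta_b$ of all labels together sum to $k$. The weights stay fixed, while the sets $B_b$ change during the run.

Each $i\in R$ chooses one *controller* in each matroid. This is a label $b$ with $i\in B_b$ initially, chosen with probability $\beta_b/x_i$. These choices are independent.

For any two labels $c,b$ of the same matroid, the scheme keeps an *exchange map* $\phi_{c,b}:B_c\to B_b\cup\{\bot\}$ with the standard properties [2, §2.2]:

- it fixes each element of $B_c\cap B_b$;
- each element of $B_b$ has at most one preimage;
- $B_b-\phi_{c,b}(i)+i$ is independent for every $i\in B_c$, where removing $\bot$ does nothing.

The elements arrive in a uniformly random order, independent of the choices above. An arriving element $i$ is *accepted* if $i\in R$ and $i$ still lies in $B_c$ for each of its $k$ controllers $c$. In that case every set $B_b$ is replaced by $B_b-\phi_{c,b}(i)+i$, where $c$ is the controller of $i$ in the matroid of $b$. The exchange maps are then recomputed, by any rule that depends only on the past. A rejected arrival changes no set. The output $S$ is the set of accepted elements.

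## 3. Proof of the main theorem

### 3.1 A degree count

A *ticket* of an element $i$ is a possible outcome of its random choices. It either says that $i\notin R$, or says that $i\in R$ and *names* its $k$ controllers. The *mass* $p_u$ of a ticket $u$ is its probability. The tickets of one element have total mass $1$. Those among them that name a given label $b$ have total mass at most $\beta_b$, since this mass is either $0$ or $x_i\cdot\beta_b/x_i$.

Fix a *history*, meaning the sequence of tickets that have arrived so far, and suppose that $m$ elements are still waiting. From now on "ticket" means a ticket of a waiting element. Given the history, the waiting elements still draw their tickets independently from the original distributions. So the next ticket to arrive is $u$ with probability $p_u/m$.

Call a ticket *live* if it would be accepted on arriving next. Let $L$ be the set of live tickets, and let $L_u$ be the set of live tickets after $u$ arrives. Then $L_u\subseteq L$, because a waiting element is never inserted into any $B_b$. Say that $u$ *kills* $v$, written $u\to v$, if $v\in L\setminus L_u$.

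**Lemma 5.** *Among the tickets of other elements, a ticket kills mass at most $k$ and is killed by mass at most $k$. Hence, counting the tickets of its own element as well,*

$$\sum_{v:\,u\to v}p_v\le K\ \text{ for every }u,\qquad\quad \sum_{u:\,u\to v}p_u\le K\ \text{ for every }v.\tag{1}$$

*Proof.* Suppose a ticket $u$ of $i$ kills a ticket $v$ of $j\ne i$. Then, in some matroid, $u$ names $c$, $v$ names $b$, and $\phi_{c,b}(i)=j$.

Fix $u$. Each label $b$ determines $c$, and hence at most one $j$. The tickets of $j$ naming $b$ have mass at most $\beta_b$.

Fix $v$ instead. Each label $c$ determines $b$, and hence, by injectivity, at most one $i$. The tickets of $i$ naming $c$ have mass at most $\beta_c$.

In both cases, summing over all labels gives at most $k$. ∎

### 3.2 Proof of Theorem 3

Given a history, put $w_u=w_i$ if $u$ is a live ticket of $i$, and $w_u=0$ if $u$ is not live. Let $S'$ be the set of elements accepted from now on. We prove by induction on $m$ that, conditional on the history,

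$$\mathbb E\prod_{i\in S'}(1-w_i)\le\Pi(L):=\prod_{v\in L}(1+w_v)^{-p_v/K}.\tag{2}$$

For the empty history this is Theorem 3, because the live tickets of $i$ then have total mass $x_i$.

If $m=0$, both sides equal $1$. Let $m\ge1$. For every ticket $u$,

$$\frac{\Pi(L_u)}{\Pi(L)}=\prod_{v:\,u\to v}(1+w_v)^{p_v/K}\le1+\frac1K\sum_{v:\,u\to v}p_vw_v.\tag{3}$$

This is the weighted AM–GM inequality: the exponents sum to at most $1$ by the first bound in (1), and we put the leftover weight on the number $1$.

Now condition on the next ticket and apply the induction hypothesis. By (3) and the inequality $(1-w)(1+y)\le1-w+y$ for $w,y\ge0$,

$$
\begin{aligned}
\frac1{\Pi(L)}\,\mathbb E\prod_{i\in S'}(1-w_i)
&\le\sum_u\frac{p_u}m\,(1-w_u)\,\frac{\Pi(L_u)}{\Pi(L)}\\
&\le\sum_u\frac{p_u}m\Big(1-w_u+\frac1K\sum_{v:\,u\to v}p_vw_v\Big)\\
&=1-\sum_v\frac{p_vw_v}m\Big(1-\frac1K\sum_{u:\,u\to v}p_u\Big)\ \le\ 1 .
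\end{aligned}
$$

The last step is the second bound in (1). ∎

### 3.3 Proof of Corollary 4 and Theorem 1

For $s\ge0$,

$$\ln(2-e^{-s})\ge s-s^2.\tag{4}$$

Indeed, both sides vanish at $0$, and the left side has derivative $1/(2e^s-1)\ge e^{-2s}\ge1-2s$.

Let $\theta>0$ and take $w_i=1-e^{-\theta a_i}$ in Theorem 3. By (4),

$$\mathbb E\,e^{-\theta a(S)}\le\prod_i\big(2-e^{-\theta a_i}\big)^{-x_i/K}\le e^{-\theta\mu+\theta^2\nu}.$$

Markov's inequality gives $\Pr[a(S)\le\mu-t]\le e^{-\theta t+\theta^2\nu}$. Choosing $\theta=t/(2\nu)$ proves Corollary 4.

Theorem 1 is trivial if $Q=0$. Otherwise $0<\nu\le\mu=Q/K$, because $a_i\le1$. Taking $t=\delta\mu$ proves it. ∎

## 4. Submodular functions

Call $f:2^U\to\mathbb R$ *admissible* if it is monotone and submodular, $f(\varnothing)=0$, and $f(\{i\})\le1$ for all $i$. Such a function is subadditive.

**Proposition 6.** *For every admissible $f$ and every $z\in(0,1)$,*

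$$\mathbb E\,(1-z)^{f(S)}\le(1+z)^{-F(x)/K}.$$

*Proof.* Fix a history and condition on it throughout. Let $A$ be the random set of waiting elements whose drawn ticket lies in $L$, and put $Z=\mathbb E f(A)$. We prove by induction on $m$, for all admissible $f$ at once, that

$$\mathbb E\,(1-z)^{f(S')}\le(1+z)^{-Z/K}.$$

For the empty history we have $A=R$, so this is the proposition. The case $m=0$ is trivial.

Let $u$ be the next ticket and $i$ its element. Partition $A$ into three sets:

- $P=A\cap\{i\}$, the set accepted in this step;
- $D$, the elements other than $i$ whose drawn ticket is killed by $u$;
- $A'$, the elements whose drawn ticket lies in $L_u$.

The function $f_u(X)=f(X\cup P)-f(P)$ is admissible, and $f_u\le f$. Put

$$g_u=f(P),\qquad Z_u=\mathbb E[f_u(A')\mid u],\qquad d=\sum_{j\in D}f(\{j\}).$$

Then $\mathbb E[d\mid u]$ is the sum of $p_vg_v$ over the tickets $v$ of other elements that $u$ kills. The two halves of Lemma 5 therefore give

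$$\mathbb E[d\mid u]\le k,\qquad \mathbb E\,d\le k\sum_v\frac{p_vg_v}{m}=k\,\mathbb E\,g_u .$$

Let $\ell_u=(Z-Z_u)/K$. By subadditivity, $f(A)\le f_u(A')+g_u+d$. Taking expectations shows that $\mathbb E\,\ell_u\le\mathbb E\,g_u$.

Conditioning on $u$ does not affect the tickets of the other elements. So monotonicity gives

$$\mathbb E[f(A-i)\mid u]\le Z\le\mathbb E[f(A+i)\mid u].$$

Whether $P$ is empty or equals $\{i\}$, we have

$$f(A-i)\ge f_u(A'),\qquad f(A+i)\le f(A'+i)+d\le f_u(A')+1+d.$$

Hence $Z_u\le Z\le Z_u+K$, that is, $\ell_u\in[0,1]$.

Finally, $f(S')=g_u+f_u(S'-i)$. Apply the induction hypothesis to $f_u$, and then Bernoulli's inequality with the exponents $g_u,\ell_u\in[0,1]$:

$$
\begin{aligned}
(1+z)^{Z/K}\,\mathbb E\,(1-z)^{f(S')}
&\le\mathbb E\big[(1-z)^{g_u}(1+z)^{\ell_u}\big]\\
&\le\mathbb E\big[(1-zg_u)(1+z\ell_u)\big]\\
&\le1-z\,\mathbb E\,g_u+z\,\mathbb E\,\ell_u\ \le\ 1 .\qquad ∎
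\end{aligned}
$$

*Proof of Theorem 2.* Put $\mu=F(x)/(KB)$. Apply Proposition 6 to $f/B$ with $z=1-e^{-\theta}$, and use (4):

$$\mathbb E\,e^{-\theta f(S)/B}\le(2-e^{-\theta})^{-\mu}\le e^{-\theta\mu+\theta^2\mu}.\tag{5}$$

Markov's inequality with $\theta=\delta/2$ gives $\Pr[f(S)/B\le(1-\delta)\mu]\le e^{-\delta^2\mu/4}$. ∎

For linear $f$, Proposition 6 is the exponential-moment bound that [1] uses for matroid intersection coloring. Choosing $z=\delta/(2-\delta)$ in the Markov step recovers the sharper tail $e^{-\mu I(\delta)}$ of [1, §4], where

$$I(\delta)=(1-\delta)\ln(1-\delta)-(2-\delta)\ln(1-\delta/2).$$

## 5. A better constant

**Proposition 7.** *The bound in Theorem 1 can be replaced by $\exp\big(-\delta^2Q/(4k+2)\big)$.*

*Proof.* The first bound in (1) holds with $k$ in place of $K$. To see this, note that when $i$ arrives, each $B_b$ loses at most one waiting member. If $i\in B_b$, then $i$ stops waiting and $B_b$ is unchanged. Otherwise at most one element is exchanged out. Every killed ticket names some label $b$ and belongs to the waiting member that $B_b$ loses. So the killed mass is at most $\sum_b\beta_b=k$.

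Put $\rho=k/K$ and redefine $\Pi(L)=\prod_{v\in L}(1+\rho w_v)^{-p_v/k}$. Then AM–GM bounds $\Pi(L_u)/\Pi(L)$ by the same right side as in (3). The induction is unchanged and gives

$$\mathbb E\prod_{i\in S}(1-w_i)\le\prod_i(1+\rho w_i)^{-x_i/(\rho K)}.$$

In place of (4), use

$$\rho^{-1}\ln\big(1+\rho(1-e^{-s})\big)\ge s-\tfrac{1+\rho}2s^2\qquad(s\ge0).$$

Both sides vanish at $0$. By Bernoulli's inequality, the left side has derivative

$$\frac1{(1+\rho)e^s-\rho}\ge e^{-(1+\rho)s}\ge1-(1+\rho)s.$$

The calculation in Section 3.3 now holds with $\nu$ replaced by $(1+\rho)\nu/2$. This turns the denominator $4K$ into $2(1+\rho)K=4k+2$. ∎

## 6. Comparison and credit

The proof of Theorem 1 in [1] has three stages, each of which is shortened or removed here.

1. **Residual estimates** ([1, Appendices B.1–B.2]). Each element carries a changing residual probability, which is a product over the matroids. Losses are estimated one matroid at a time and recombined through a product-difference inequality, both in expectation and pathwise. Here a ticket has a fixed mass and is either live or dead. The two estimates become the two readings of one equation, $\phi_{c,b}(i)=j$, and $k$ matroids take no more work than one.

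2. **Gain–loss conditions** ([1, Appendix B.3]). The loss in the objective is split into an arrival part and an exchange part, and each is bounded and compared with the gain. Section 3 needs no such split. An element's own arrival adds $1$ to both degrees, and the coefficients $a_i$ enter only after the induction is finished.

3. **The general concentration theorem** ([1, §3.2]). A tuned exponential supermartingale gives a moment bound. The resulting rate function is computed exactly and then bounded through its second derivative. Here one use of AM–GM gives the product inequality, and the only optimization is of a quadratic.

Several ideas are inherited. The injectivity count in Lemma 5 is the blocking bound of Adamczyk and Włodarczyk [2]. The insight that concentration comes from each maintained set losing at most one element per step is due to [1]. So is the refinement in Section 5 for $k=1$.

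Our induction can be read as a pessimistic-estimator argument in the sense of [1, 3]. When $w$ takes only one nonzero value, the estimator reduces to that of [1]. Section 4 uses the same residual value as [1], but replaces the derivative calculations for the multilinear extension by subadditivity. Pairing powers of $1-z$ and $1+z$ to compare two random sums also appears in the work of Koufogiannakis and Young [4].

The contributions of this note are the reduction to two degree bounds on tickets, the product inequality, and the stronger bounds of Corollary 4 and Proposition 7.
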